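\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\numberwithin{equation}{section}

\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lam}{\lambda}
\newcommand{\ssp}[1]{{\mathbf s}_{#1}^+}
\newcommand{\ttp}[1]{{\mathbf t}_{#1}^+}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\baselineskip=16pt

\title[Slowly generating sets]
  {The largest slowly generating sets\\ in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{positive diameter} of a finite abelian group $G$ with respect to a
generating set $A$ is the diameter of the Cayley digraph of $G$ and $A$.
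Klopsch and Lev found the largest value it can take, and asked how large it
can be when $A$ is large.

We answer this question in full. For every finite abelian group $G$ and every
$\rho\ge2$, we express the maximum size of a generating set of diameter at
least $\rho$ explicitly in terms of $\rho$ and the invariant factors of $G$.
Previously this maximum was known for cyclic groups, for groups of exponent
$2$, for $\rho\le4$, and in some extreme cases.

The main tool is a compression which preserves the property of being a
generating set and is available in groups of arbitrary exponent.
\end{abstract}

\maketitle


\section{Introduction}\label{s:intro}

Let $G$ be a finite abelian group, written additively, and let $A\seq G$ be a
generating set. We write $hA$ for the set of all sums of $h$ not necessarily
distinct elements of $A$. The \emph{positive diameter} $\diam_A^+(G)$ is the
least $h\ge0$ with $h(A\cup\{0\})=G$. Following Klopsch and Lev \cite{b:kl},
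we denote by $\ssp\rho(G)$ the largest size of a generating set with
$\diam_A^+(G)\ge\rho$, and put $\ssp\rho(G)=0$ if there is no such set.
Adjoining $0$ to $A$ does not affect the diameter, so for $h\ge1$ we have
$$
  \ssp{h+1}(G)=\max\{|A|\colon 0\in A,\ \<A\>=G,\ hA\ne G\}.
$$
Thus $\ssp{h+1}(G)$ is the exact threshold above which the size of a
generating set guarantees that it produces $G$ in $h$ steps.

Two problems are posed in \cite{b:kl}. The first, which is solved there, asks
for the largest diameter $\diam^+(G)$ over all generating sets, and for the
sets attaining it. The second, Problem~P2, asks how large the diameter can be
for a large set $A$. It amounts to the following.
\begin{itemize}
\item[] \emph{Determine $\ssp\rho(G)$ for all $G$ and all $\rho$.}
\end{itemize}
The purpose of this paper is to solve this second problem.

Klopsch and Lev found $\ssp\rho(G)$ for cyclic $G$, for $\rho\le4$, and for
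$\rho=\diam^+(G)$. They also proved that $\ssp\rho(G)\le 2|G|/(\rho+1)$ for
$\rho\ge4$, characterized the case of equality, and expressed doubt that a
general formula for $\rho\ge5$ could be found. Groups of exponent $2$, where
the question concerns the covering radius of linear codes, had been treated by
Davydov and Tombak \cite{b:dt} for $\rho=4$ and by Lev \cite{b:l1} for all
$\rho$. Later Bajnok \cite{b:b1} solved the variant in which $A$ is not
required to generate $G$; there the answer depends only on $|G|$ and $\rho$.
In \cite{b:b2}, where $\ssp{h+1}(G)+1$ is denoted $\widehat\chi(G,[0,h])$, he
surveyed the known cases of the present problem and gave a general lower
bound. We are not aware of further exact evaluations.

Our upper bound is proved by compressions. These were applied to sumsets by
Bollob\'as and Leader \cite{b:bl} and by Green and Tao \cite{b:gt}. The closest
predecessor of our argument is the work of Even-Zohar and Lovett \cite{b:el} on
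Ruzsa's conjecture. They compress subsets of $\Z_p^r$ along lines while
preserving a basis, and their structure lemma brings the elementary abelian
case of our problem within easy reach. We borrow from them the use of the
directions $e_1-x$ with $x\in A$. Jing and Roy \cite{b:jr} extended their
result to prime power exponent. As is noted in \cite{b:el}, no effective
compression was known for general exponent, where the Cauchy--Davenport
inequality is not available. We get around this by letting the set determine
the subgroup along which it is compressed, so that Chowla's theorem applies,
and by allowing the ambient group to change in the process. The other
ingredient is a truncated form of Dyson's $e$-transform (see \cite{b:n}).


\section{Summary of Results}\label{s:summary}

In this section $G$ is a finite abelian group and $h$ is a positive integer.
We list the invariant factors of $G$ in \emph{decreasing} order and pad the
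list with ones:
$$
  G\cong\Z_{n_1}\oplus\Z_{n_2}\oplus\dotsb,\qquad n_{i+1}\mid n_i .
$$
In particular $n_1=\exp(G)$. We put $\delta(G):=\sum_i(n_i-1)$.

\subsection{The Exact Formula}

If $h\le\delta(G)$, there are unique integers $k\ge0$ and $\ell$ such that
\begin{equation}\label{e:data}
  h=(n_1-1)+\dots+(n_k-1)+\ell,\qquad 1\le \ell\le n_{k+1}-1 .
\end{equation}
We let $R:=|G|/(n_1\dotsm n_k)$, call $(k,\ell,R)$ the \emph{data} of $(G,h)$,
and define
$$
  u_h(G):=
  \begin{cases}
    k+1+\left\lfloor\dfrac{R-2}{\ell}\right\rfloor &\text{if $h<\delta(G)$,}\\[8pt]
    0 &\text{if $h\ge\delta(G)$.}
  \end{cases}
$$
Note that $R\ge\ell+1$, with equality exactly when $h=\delta(G)$. Hence
$u_h(G)\ge k+2$ whenever $h<\delta(G)$.

For a divisor $N$ of $|G|$, let $G_N$ be the group with invariant factors
$$
  \frac{\gcd(N,n_1\dotsm n_i)}{\gcd(N,n_1\dotsm n_{i-1})},\qquad i=1,2,\dots
$$
Looking at one prime at a time, one sees that these numbers form a divisor
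chain and that the $i$th of them divides $n_i$. So $G_N$ is a quotient of $G$
of order $N$.

\begin{theorem}\label{t:main}
For every finite abelian group $G$ and every $h\ge1$ we have
$$
  \ssp{h+1}(G)=\max_{H\le G}\,|H|\,u_h(G/H)
              =\max_{N\mid |G|}\,\frac{|G|}{N}\,u_h(G_N).
$$
\end{theorem}

From now on we write
$$
  f_h(G):=\max_{H\le G}\,|H|\,u_h(G/H).
$$
In terms of diameters, the theorem reads as follows.

\begin{corollary}\label{c:diam}
Let $G$ be non-trivial, and let $n\in[1,|G|]$. The maximum of $\diam_A^+(G)$
over all generating sets $A$ with $|A|\ge n$ is the least $h\ge1$ such that
$f_h(G)<n$.
\end{corollary}

The case $n=1$ is the equality $\diam^+(G)=\delta(G)$ of
\cite[Theorem~2.1]{b:kl}, which our proof does not use.

\subsection{Special Cases}

If $G$ is cyclic, then $k=0$ for all quotients of $G$, and
Theorem~\ref{t:main} reduces to the formula for $\ssp\rho$ in
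\cite[Theorem~2.5]{b:kl}. For elementary abelian groups the maximum is easily
evaluated.

\begin{corollary}\label{c:elem}
Let $p$ be a prime, let $1\le h<r(p-1)$, and write $h=k(p-1)+\ell$ with
$\ell\in[1,p-1]$. Then
$$
  \ssp{h+1}(\Z_p^r)=
  \begin{cases}
    (p^r-1)/h &\text{if $h\mid p-1$,}\\
    (k+p+1)\,p^{r-k-2} &\text{if $k\ge1$ and $\ell=p-1$,}\\
    \big(k+\lceil(p-1)/\ell\rceil\big)\,p^{r-k-1} &\text{otherwise.}
  \end{cases}
$$
\end{corollary}

For $p=2$ and $h\ge2$ this is the value $(h+2)2^{r-h-1}$ found in \cite{b:l1}.

The first diameter left open in \cite{b:kl} is $\rho=5$. Here a group $Q$ of
order $N$ with $\delta(Q)\ge5$ has
$$
  u_4(Q)=\frac N8+2,\quad \frac{N+3}6,\quad \frac N4,\quad\text{or}\quad
         \Big\lfloor\frac{N+2}4\Big\rfloor,
$$
according to whether its exponent is $2$, $3$, $4$, or at least $5$. For
instance, $\ssp5(\Z_9\oplus\Z_3)=7$, whereas the lower bound of \cite{b:b2}
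gives $6$.

We do not classify the extremal sets. Nor do we determine the finer invariant
$\ttp\rho(G)$ of \cite{b:kl}, which concerns sets that are both aperiodic and
maximal under inclusion; see \cite{b:dt,b:l2} for two cases with $\rho=4$.

\subsection{Organization and Notation}

Section~\ref{s:tools} recalls the two addition theorems that we use.
Section~\ref{s:u} establishes monotonicity properties of $u_h$, including the
equality of the two maxima in Theorem~\ref{t:main}. Extremal sets are
constructed in Section~\ref{s:lower}, the compression is introduced in
Section~\ref{s:compr}, and the proofs are completed in Section~\ref{s:upper}.

We write $[x,y]$ for an interval of integers, $p(d)$ for the least prime
divisor of $d\ge2$, and $t\ast G$ for the subgroup $\{tg\colon g\in G\}$. The
\emph{period} of $S\seq G$ is $\pi(S):=\{g\in G\colon S+g=S\}$.


\section{The Theorems of Kneser and Chowla}\label{s:tools}

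Proofs of the following two results can be found in \cite{b:n}. We need only a
special case of the first.

\begin{theorem}[Kneser \cite{b:kn}]
If $A$ is a non-empty subset of a finite abelian group and $\pi(hA)=\{0\}$,
then $|hA|\ge h(|A|-1)+1$.
\end{theorem}

\begin{theorem}[Chowla \cite{b:ch}]
Let $X,Y\seq\Z_d$ be non-empty. If $0\in Y$ and every non-zero element of $Y$
generates $\Z_d$, then $|X+Y|\ge\min\{d,|X|+|Y|-1\}$.
\end{theorem}

We call a subgroup $C\le G$ \emph{admissible} for $A\seq G$ if $C\cap(A-A)$
has non-zero elements, and each of them generates $C$. If $|A|\ge2$, then
admissible subgroups exist: take a subgroup which is minimal among those
containing a non-zero element of $A-A$.

\begin{corollary}\label{c:chowla}
Let $C$ be admissible for $A$, and put $d:=|C|$. If $X_1,\dots,X_h$ are
non-empty subsets of $A$, each contained in a coset of $C$, then
$|X_i|\le p(d)$ for all $i$, and
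$$
  |X_1+\dots+X_h|\ge\min\Big\{d,\ 1+\sum_{i=1}^h(|X_i|-1)\Big\}.
$$
\end{corollary}

\begin{proof}
Translate each $X_i$ so that it contains $0$ and hence lies in $C\cong\Z_d$.
The difference of two distinct elements of $X_i$ generates $C$, so these
elements are distinct modulo $p(d)$. The second assertion follows by applying
Chowla's theorem repeatedly.
\end{proof}


\section{Monotonicity of $u_h$}\label{s:u}

Compression will replace $G$ by another group of the same order, and we have to
compare the values of $f_h$ for the two groups. Put $\Pi_j(G):=n_1\dotsm n_j$,
and write $G'\preceq G$ if $|G'|=|G|$ and $\Pi_j(G')\mid\Pi_j(G)$ for all
$j\ge1$. The first lemma collects standard facts about this order.

\begin{lemma}\label{l:dom}
Let $G$ have invariant factors $n_1,n_2,\dots$, and let
$\Gamma:=\Z_{d_1}\oplus\dots\oplus\Z_{d_s}$.
\begin{itemize}
\item[(i)] If $G$ has a series of subgroups with cyclic factors of orders
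  $d_1,\dots,d_s$, then $\Gamma\preceq G$.
\item[(ii)] If $G'\preceq G$ and $Q$ is a quotient of $G'$ of order $N$, then
  $Q\preceq G_N$.
\item[(iii)] If $\Gamma\preceq G$, then the sum of any $j$ of the numbers
  $d_i-1$ is at most $\sum_{i\le j}(n_i-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\ge1$, the integer $t^j|t\ast\Gamma|=t^j\prod_i d_i/\gcd(d_i,t)$ is
divisible by the product of any $j$ of the $d_i$. In the same way
$t^j|t\ast G|$ is divisible by $\Pi_j(G)$, and it equals $\Pi_j(G)$ for
$t=n_j$. Hence
\begin{equation}\label{e:gcd}
  \Pi_j(G)=\gcd\{t^j\,|t\ast G|\colon t\ge1\}
\end{equation}
for every group $G$. It follows that the product of any $j$ of the $d_i$
divides $\Pi_j(\Gamma)$.

For $H\le G$, the natural map $t\ast G\to t\ast(G/H)$ is onto and its kernel
contains $t\ast H$. So $|t\ast H|\,|t\ast(G/H)|$ divides $|t\ast G|$. With
\eqref{e:gcd} this gives (i). It also shows that in (ii) the number $\Pi_j(Q)$
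divides $\Pi_j(G')$, and hence divides $\gcd(N,\Pi_j(G))=\Pi_j(G_N)$.

For (iii), let $x_1\ge\dots\ge x_j$ be $j$ of the numbers $d_i$. Then
$x_1\dotsm x_l\le n_1\dotsm n_l$ for all $l\le j$, and partial summation gives
$$
  \sum_{i\le j}(n_i-x_i)\ge\sum_{i\le j}x_i\log(n_i/x_i)\ge0. \qedhere
$$
\end{proof}

For a partition $\lam=(\lam_1,\dots,\lam_{k+1})$ of $h$, with
$\lam_1\ge\dots\ge\lam_{k+1}\ge1$, and an integer $a\ge k+2$, let
$$
  \nu(\lam,a):=(\lam_1+1)\dotsm(\lam_k+1)\big((a-k-1)\lam_{k+1}+2\big).
$$
If $h\le\delta(G)$, we denote by $\lam(G,h)$ the partition
$(n_1-1,\dots,n_k-1,\ell)$ from \eqref{e:data}. By the definition of $u_h$, for
$a\ge k+2$ we have
\begin{equation}\label{e:nu}
  u_h(G)\ge a\quad\Longleftrightarrow\quad \nu(\lam(G,h),a)\le|G| .
\end{equation}

\begin{lemma}\label{l:crit}
Let $\lam$ be a partition of $h$ into $k+1$ parts such that
\begin{equation}\label{e:partial}
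  \lam_1+\dots+\lam_j\le(n_1-1)+\dots+(n_j-1),\qquad j\in[1,k+1].
\end{equation}
If $a\ge k+2$ and $\nu(\lam,a)\le|G|$, then $u_h(G)\ge a$.
\end{lemma}

\begin{proof}
By \eqref{e:partial}, we have $h\le\delta(G)$ and $\lam(G,h)$ dominates $\lam$.
Therefore $\lam(G,h)$ is reached from $\lam$ through a sequence of partitions,
each obtained from the previous one by moving a unit from some part $\lam_j$
to a part $\lam_i$ with $i<j$; see \cite[Section~I.1]{b:m}. Such a move does
not increase the number of parts. In view of \eqref{e:nu}, it suffices to check
that it does not increase $\nu(\cdot\,,a)$.

Put $w:=a-k-1\ge1$, $\ell:=\lam_{k+1}$, and $d:=\lam_i+1>\ell$. We compare the
factors of $\nu$ that change. If $j\le k$, then no part disappears, and
$(\lam_i+2)\lam_j\le(\lam_i+1)(\lam_j+1)$. If $j=k+1$ and $\ell\ge2$, then
$$
  d(w\ell+2)-(d+1)\big(w(\ell-1)+2\big)=w(d-\ell+1)-2\ge0.
$$
If $j=k+1$ and $\ell=1$, then the last part disappears and $w$ increases by
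one. For $i=k$ we have $d(w+2)-((w+1)d+2)=d-2\ge0$. For $i<k$, with
$b:=\lam_k+1\le d$, we have
$$
  db(w+2)-(d+1)\big((w+1)(b-1)+2\big)=b(d-2)+(w-1)(d+1-b)\ge0. \qedhere
$$
\end{proof}

\begin{proposition}\label{p:mono}
Let $h\ge1$.
\begin{itemize}
\item[(i)] The two maxima in Theorem~\ref{t:main} are equal, and
  $G'\preceq G$ implies $f_h(G')\le f_h(G)$.
\item[(ii)] We have $u_h(G)\ge u_{h+1}(G)$.
\item[(iii)] If $u_h(G)>0$ and $d\ge2$, then
  $u_{h+d-1}(\Z_d\oplus G)\ge u_h(G)+1$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Suppose that $Q'\preceq Q$ and $u_h(Q')>0$. By Lemma~\ref{l:dom}\,(iii) and
\eqref{e:nu}, we can apply Lemma~\ref{l:crit} to $Q$ with $\lam=\lam(Q',h)$ and
$a=u_h(Q')$. Thus $u_h(Q')\le u_h(Q)$. Now Lemma~\ref{l:dom}\,(ii) shows that
for $G'\preceq G$, and in particular for $G'=G$,
$$
  f_h(G')\le\max_{N\mid|G|}\frac{|G|}N\,u_h(G_N)\le f_h(G).
$$

\smallskip\noindent
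(ii) We may assume that $h+1<\delta(G)$. Let $(k,\ell,R)$ be the data of
$(G,h+1)$. If $\ell\ge2$, then the data of $(G,h)$ are $(k,\ell-1,R)$, and the
claim is clear. If $\ell=1$, then they are $(k-1,n_k-1,n_kR)$, and
$$
  u_h(G)=k+\Big\lfloor\frac{n_kR-2}{n_k-1}\Big\rfloor\ge k+R-1=u_{h+1}(G).
$$

\smallskip\noindent
(iii) Let $(k,\ell,R)$ be the data of $(G,h)$, and put $n:=n_{k+1}$,
$w:=\lfloor(R-2)/\ell\rfloor\ge1$, and $a:=u_h(G)+1=k+w+2$. We construct a
partition $\lam$ of $h+d-1$, with at most $k+2$ parts, such that
\begin{equation}\label{e:goal}
  \nu(\lam,a)\le n_1\dotsm n_k\,d\,(w\ell+2)\le d\,|G| .
\end{equation}
Its parts will be bounded by distinct terms of the sequence
$d-1,n_1-1,n_2-1,\dots$. Then \eqref{e:partial} holds for the group
$\Z_d\oplus G$ by Lemma~\ref{l:dom}\,(iii), and Lemma~\ref{l:crit} completes
the proof. The partition consists of $n_1-1,\dots,n_k-1$ and one or two further
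parts.

If $d>\ell$, the further parts are $d-1$ and $\ell$, and the first inequality
in \eqref{e:goal} is an equality.

If $d\le\ell$ and $\ell+d\le n$, the further part is $\ell+d-1$, and
\eqref{e:goal} follows from
$$
  d(w\ell+2)-\big((w+1)(\ell+d-1)+2\big)=(d-1)\big(w(\ell-1)+1\big)-\ell\ge0 .
$$

If $d\le\ell$ and $\ell+d>n$, the further parts are $n-1$ and
$\ell+d-n\in[1,d-1]$. Here
$$
  d(w\ell+2)-n\big(w(\ell+d-n)+2\big)=(n-d)\big(w(n-\ell)-2\big),
$$
and $n>\ell\ge d$. So it remains to see that $w\ge2$ when $n=\ell+1$. In this
case $R$ is a multiple of $n$ with $R\ge\ell+2$, whence $R\ge2\ell+2$.
\end{proof}


\section{Extremal Sets: the Lower Bound in Theorem~\ref{t:main}}\label{s:lower}

The sets in the next lemma are of the kind used in the proof of
\cite[Theorem~2.7]{b:kl} and in \cite{b:b2}. Adjoining basis elements and
lifting from a quotient, as we do afterwards, also underlies the lower bound
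of \cite{b:b2}.

\begin{lemma}\label{l:lex}
Let $W$ be a non-trivial finite abelian group, and let $\ell\ge1$. There is a
set $S\seq W$ with $0\in S$, $\ell S\ne W$, and $|S|\ge(|W|-1)/\ell$, which
generates $W$ provided that $\exp(W)>\ell$ and $|W|\ge\ell+2$.
\end{lemma}

\begin{proof}
We use induction on the rank. Write $W=\Z_n\oplus W'$ with $n=\exp(W)$, and
put $c:=\lfloor(n-1)/\ell\rfloor$.

If $\ell\nmid n-1$, let $S:=[0,c]\times W'$. Then $\ell c<n-1$ shows that
$\ell S\ne W$, and $\ell(c+1)\ge n$ shows that $|S|\ge|W|/\ell$. If $n>\ell$,
then $c\ge1$, so $S$ generates $W$.

If $\ell\mid n-1$, then $c\ge1$, and we let
$$
  S:=\big([0,c-1]\times W'\big)\cup\big(\{c\}\times S'\big).
$$
Here $S'\seq W'$ is given by the induction hypothesis, and $S'=\varnothing$ if
$W'$ is trivial. For $z\in W'\stm\ell S'$ we have $(n-1,z)\notin\ell S$, and
$$
  |S|\ge c\,|W'|+(|W'|-1)/\ell=(|W|-1)/\ell .
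$$
The set $S$ generates $W$ unless $c=1$ and $W'$ is trivial, in which case
$|W|=\ell+1$.
\end{proof}

\begin{proposition}\label{p:lower}
We have $\ssp{h+1}(G)\ge f_h(G)$.
\end{proposition}

\begin{proof}
Taking full preimages shows that $\ssp{h+1}(G)\ge|H|\,\ssp{h+1}(G/H)$ for all
$H\le G$. So it is enough to prove that $\ssp{h+1}(G)\ge u_h(G)$ when
$h<\delta(G)$.

Let $(k,\ell,R)$ be the data of $(G,h)$, and write
$G=\<e_1\>\oplus\dots\oplus\<e_k\>\oplus W$, where $e_i$ has order $n_i$. Then
$|W|=R\ge\ell+2$ and $\exp(W)=n_{k+1}>\ell$. Take $S\seq W$ as in
Lemma~\ref{l:lex}. The set $A:=S\cup\{e_1,\dots,e_k\}$ generates $G$, and
$$
  |A|\ge k+\lceil(R-1)/\ell\rceil=u_h(G).
$$
Let $z\in W\stm\ell S$. Any representation of $z-e_1-\dots-e_k$ as a sum of
elements of $A$ uses each $e_i$ at least $n_i-1$ times, and uses more than
$\ell$ summands from $S$. Hence $hA\ne G$.
\end{proof}


\section{Compressing Generating Sets}\label{s:compr}

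Given integers $d_1,\dots,d_s\ge2$, we identify the group
$\Gamma=\Z_{d_1}\oplus\dots\oplus\Z_{d_s}$ with the \emph{box}
$[0,d_1-1]\times\dots\times[0,d_s-1]\seq\Z^s$, ordered coordinatewise. We
denote its unit vectors by $e_1,\dots,e_s$ and its largest element by
$\omega$. A set $D\seq\Gamma$ is a \emph{down-set} if $x\le y\in D$ implies
$x\in D$. Its \emph{layers} are the sets
$$
  D_t:=\{y\in\Z_{d_2}\oplus\dots\oplus\Z_{d_s}\colon (t,y)\in D\},
                                                   \qquad t\in[0,d_1-1],
$$
and we put $D_t:=\varnothing$ for $t\ge d_1$.

Suppose that $z\in\Gamma$ is a sum, in the group $\Gamma$, of elements of
given down-sets. Then the sum of the same elements in $\Z^s$ is at least $z$,
and by decreasing the summands we can make it equal to $z$. Consequently,
\emph{the sum of down-sets in $\Gamma$ is the intersection of their sum in
$\Z^s$ with the box}. In particular it is a down-set, and it is all of $\Gamma$
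if and only if it contains $\omega$.

We call a down-set $D$ \emph{reduced} if it contains $0,e_1,\dots,e_s$, and
every $x\in D$ satisfies $x_i<p(d_i)$ for all $i$.

\begin{proposition}\label{p:compr}
Let $A$ be a generating set for $G$ with $0\in A$, and let $C$ be admissible
for $A$. Then there are a box $\Gamma\preceq G$ with $d_1=|C|$ and a reduced
down-set $D\seq\Gamma$ such that
\begin{itemize}
\item[(i)] $|D|=|A|$, and $|hD|\le|hA|$ for all $h\ge1$;
\item[(ii)] $|D_t|$ is the number of cosets of $C$ containing more than $t$
  elements of $A$.
\end{itemize}
\end{proposition}

\begin{proof}
By induction on $|G|$, we construct a series of subgroups of $G$ with cyclic
factors of orders $d_1=|C|,d_2,\dots,d_s$, and a map $X\mapsto X^*$ from subsets
of $G$ to down-sets in the corresponding box $\Gamma$, with these properties:
\begin{itemize}
\item[(a)] $|X^*|=|X|$, and $X\seq Y$ implies $X^*\seq Y^*$;
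\item[(b)] $A^*$ is reduced;
\item[(c)] $X_1^*+\dots+X_h^*\seq(X_1+\dots+X_h)^*$ whenever
  $X_1,\dots,X_h\seq A$.
\end{itemize}
The induction starts from the trivial group, where $s=0$ and the map is the
identity.

For $X\seq G$ and $t\ge0$, let $X^{(t)}\seq G/C$ be the set of cosets
containing more than $t$ elements of $X$. The set $A^{(0)}$ contains zero and
generates $G/C$. We apply the induction hypothesis to it, with any admissible
subgroup if $G/C$ is non-trivial, and define
$$
  X^*:=\bigcup_{t=0}^{d_1-1}\{t\}\times\big(X^{(t)}\big)^*.
$$
Since the sets $X^{(t)}$ decrease with $t$, this is a down-set, and (a) is
clear.

As $C$ is admissible, $A^{(1)}$ is non-empty, so $e_1\in A^*$. By
Corollary~\ref{c:chowla}, we have $A^{(t)}=\varnothing$ for $t\ge p(d_1)$. The
conditions on the other coordinates hold because $(A^{(0)})^*$ is reduced.
This proves (b).

Every element of $X_1^*+\dots+X_h^*$ can be written as
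$(t,y)=\sum_i(t_i,y_i)$ with $(t_i,y_i)\in X_i^*$ and the sum taken in $\Z^s$.
Then $t=\sum_i t_i\le d_1-1$, and Corollary~\ref{c:chowla} gives
$$
  X_1^{(t_1)}+\dots+X_h^{(t_h)}\seq(X_1+\dots+X_h)^{(t)} .
$$
The summands on the left are subsets of $A^{(0)}$. So (c) and (a) for $G/C$
yield $y\in((X_1+\dots+X_h)^{(t)})^*$, which proves (c) for $G$.

Now take $D:=A^*$. Lemma~\ref{l:dom}\,(i) shows that $\Gamma\preceq G$, and
(i) and (ii) follow from (a) and (c).
\end{proof}

A reduced down-set generates its box, so it can be compressed again. The next
lemma supplies subgroups along which to do so.

\begin{lemma}\label{l:adm}
If $D\seq\Gamma$ is a reduced down-set, then the following subgroups are
admissible for $D$:
\begin{itemize}
\item[(i)] $\<e_i\>$, for every $i$;
\item[(ii)] $\<e_1-e_i\>$, if $i\ge2$ and $\gcd(d_1,d_i)>1$;
\item[(iii)] $\<e_1-x\>$, if $x\in D$, $x_1=0$, and $d_1x=0$.
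\end{itemize}
\end{lemma}

\begin{proof}
In each case the displayed generator is a non-zero element of $D-D$. Since $D$
is reduced, the $i$th coordinate of any element of $D-D$ is either zero or a
unit modulo $d_i$. This settles (i) and (iii), where the subgroup is mapped
isomorphically onto $\Z_{d_i}$, respectively $\Z_{d_1}$, by the coordinate
projection.

For (ii), let $j(e_1-e_i)$ be a non-zero element of $D-D$. Modulo each of $d_1$
and $d_i$, the integer $j$ is zero or a unit. As $d_1$ and $d_i$ have a common
prime divisor, it cannot be zero modulo one of them and a unit modulo the
other. So $j$ is a unit modulo both, and the element generates $\<e_1-e_i\>$.
\end{proof}


\section{The Upper Bound: Proofs of Theorem~\ref{t:main}
  and Corollary~\ref{c:elem}}\label{s:upper}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Propositions~\ref{p:mono}\,(i) and~\ref{p:lower}, it remains to show that
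$\ssp{h+1}(G)\le f_h(G)$. Suppose that this fails. Let $N$ be the least order
of a group for which it fails for some $h$, and fix such an $h$. By a
\emph{counterexample} we mean a generating set $A$ for a group $G$ of order
$N$ such that
$$
  0\in A,\qquad hA\ne G,\qquad |A|>f_h(G).
$$
By Proposition~\ref{p:mono}\,(i), applying Proposition~\ref{p:compr} to a
counterexample produces a counterexample which is a reduced down-set. Among
all counterexamples $D\seq\Gamma=\Z_{d_1}\oplus\dots\oplus\Z_{d_s}$ of this
form, we choose one for which $d:=d_1$ is as large as possible and, subject to
this,
$$
  \sigma(D):=\sum_t t\,|D_t|
$$
is as small as possible. Write $\Gamma=\Z_d\oplus W$ and $m:=\exp(\Gamma)$.

\medskip\noindent
\emph{Step 1: we have $m<h<\delta(\Gamma)$.}
The element $\omega$ is a sum of $\sum_i(d_i-1)$ unit vectors, and
$\omega\notin hD$. Hence $h<\sum_i(d_i-1)\le\delta(\Gamma)$ by
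Lemma~\ref{l:dom}\,(iii).

Let $H:=\pi(hD)$. The image of $D$ generates $\Gamma/H$, and its $h$-fold sum
is not all of $\Gamma/H$. If $H\ne\{0\}$, then the minimality of $N$ gives
$|D|\le|H|f_h(\Gamma/H)\le f_h(\Gamma)$, which is false. So Kneser's theorem
applies, and it yields
$$
  |D|\le1+\lfloor(N-2)/h\rfloor .
$$
The right-hand side equals $u_h(\Gamma)$ if $h<m$. The same is true if $h=m$,
when both numbers are $N/m$. As $|D|>u_h(\Gamma)$, we conclude that $h>m$.

\medskip\noindent
\emph{Step 2: consequences of the extremal choice.}
By the choice of $d$, no subgroup admissible for $D$ has order larger than $d$.
So Lemma~\ref{l:adm}\,(i) shows that
\begin{equation}\label{e:top}
  d_i\le d\qquad\text{for all $i$.}
\end{equation}
If $\gcd(d,d_i)>1$, then Lemma~\ref{l:adm}\,(ii) shows that
$\lcm(d,d_i)\le d$, that is, $d_i\mid d$. Thus
$$
  W=K\oplus L,\qquad d\ast K=\{0\},\qquad \gcd(d,|L|)=1,
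$$
where each of $K$ and $L$ is generated by some of $e_2,\dots,e_s$.

Let $x\in D_0\cap K$. We compress $D$ along $C:=\<e_1-x\>$, which has order $d$
and is admissible by Lemma~\ref{l:adm}\,(iii). Each coset of $C$ has exactly
one element with any given first coordinate. A coset containing $j$ elements of
$D$ therefore contributes at least $0+1+\dots+(j-1)$ to $\sigma(D)$. By
Proposition~\ref{p:compr}\,(ii), the value of $\sigma$ for the compressed set
is the sum of these lower bounds. Since $\sigma(D)$ is minimal, the $j$
elements must have first coordinates $0,1,\dots,j-1$. In other words, in the
group $W$ we have
\begin{equation}\label{e:shift}
  D_{t+1}+x\seq D_t\qquad\text{for all $t\ge0$ and $x\in D_0\cap K$.}
\end{equation}

\medskip\noindent
\emph{Step 3: the case $D_2=\varnothing$.}
Put $X:=D_0$, $Y:=D_1$, and $h':=h-(d-1)$. Then $0\in Y\seq X$, and $h'\ge1$ by
Step~1. Let $\omega'$ be the largest element of the box $W$. The condition
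$\omega\notin hD$ is equivalent to
\begin{equation}\label{e:two}
  \omega'\notin h'X+(d-1)Y,
\end{equation}
where, until further notice, sums are taken in $\Z^{s-1}$. For $x,y\in W$, let
$x\dotplus y$ be the coordinatewise minimum of $x+y$ and $\omega'$. We claim
that
\begin{equation}\label{e:closed}
  x\dotplus y\in X\qquad\text{for all $x\in X$ and $y\in Y$.}
\end{equation}

Suppose not, and let $x$ be a minimal element of $X$ for which the set
$$
  U:=\{y\in Y\colon x\dotplus y\notin X\}
$$
is non-empty. Clearly $x\ne0$ and $0\notin U$. If $y\in U$, then
$x+y\le\omega'$, for otherwise $x\dotplus y=x'\dotplus y$ with some $x'<x$.
Define
$$
  X':=X\cup(U+x),\qquad Y':=Y\stm U .
$$
Then $|X'|+|Y'|=|X|+|Y|$ and $0\in Y'\seq X'$. The set $Y'$ is a down-set
because $X$ and $Y$ are. To see that $X'$ is a down-set, note that an element
below $x+y$, where $y\in U$, has the form $x'+y'$ with $x'\le x$ and $y'\le y$.
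If $x'<x$, it lies in $X$ by the minimality of $x$. If $x'=x$, it lies in $X$ or
in $U+x$.

Next we check that \eqref{e:two} holds for $X'$ and $Y'$. Suppose that
$\omega'$ is a sum of $h'$ elements of $X'$ and $d-1$ elements of $Y'$, and that
exactly $j$ of the former lie in $U+x$. Then $jx\le\omega'$, so $j\le d-1$ by
\eqref{e:top}. Match these $j$ summands with $j$ of the summands from $Y'$. In a
matched pair $u+x,\,y$, with $u\in U$ and $y\in Y'$, we have $x+y\le\omega'$,
and so $x+y=x\dotplus y\in X$. Replacing the pair by $x+y\in X$ and $u\in Y$
does not change its sum. Doing this for all $j$ pairs, we contradict
\eqref{e:two}.

It follows that the down-set $(\{0\}\times X')\cup(\{1\}\times Y')$ is a
counterexample. The subgroup $\<e_1\>$ is admissible for it. Compressing along
this subgroup gives a reduced counterexample with the same $d$ and with
$\sigma=|Y'|<|Y|=\sigma(D)$. This contradiction proves \eqref{e:closed}.

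We now return to addition in the group $W$. The subgroup $H:=\<Y\>$ is
generated by the unit vectors lying in $Y$, so \eqref{e:closed} gives $X+H=X$.
The set $X$ generates $W$, and $h'X\ne W$ by \eqref{e:two}. By the minimality
of $N$, applied to $W/H$, there is a subgroup $H'$ with $H\le H'\le W$ such
that $|X|\le|H'|\,u_{h'}(W/H')$. In particular $u_{h'}(W/H')>0$. Since
$|Y|\le|H'|$, Proposition~\ref{p:mono}\,(iii) yields
$$
  |D|=|X|+|Y|\le|H'|\big(u_{h'}(W/H')+1\big)\le|H'|\,u_h(\Gamma/H')
                                                     \le f_h(\Gamma),
$$
a contradiction.

\medskip\noindent
\emph{Step 4: the case $D_2\ne\varnothing$.}
As $D$ is reduced, $d$ is odd. Let $S:=D_0\cap K$. From $0\in D_2$ and
\eqref{e:shift} we get first $S\seq D_1$ and then $S+S\seq S$. Since $S$
generates $K$, it follows that $S=K$. So $D$ contains both $K$ and
$\{0,e_1,2e_1\}$, whence
$$
  \Z_d\oplus K\seq bD,\qquad\text{where}\quad
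  b:=\begin{cases}(d+1)/2&\text{if $K\ne\{0\}$,}\\
                  (d-1)/2&\text{if $K=\{0\}$.}\end{cases}
$$
Put $h':=h-b\ge1$. The projection of $D$ to $L$ is $E:=D\cap L$. It generates
$L$, and $h'E\ne L$ because $bD+h'E\seq hD\ne\Gamma$. By the minimality of $N$,
there is a quotient $Q$ of $L$ such that
\begin{equation}\label{e:proj}
  \frac{|D|}N\le\frac{|E|}{|L|}\le\frac a{|Q|},\qquad
  \text{where}\quad a:=u_{h'}(Q)>0 .
\end{equation}

Let $q=q_1,q_2,\dots$ be the invariant factors of $Q$, and let $(k,\ell,R)$ be
the data of $(Q,h')$. Since $d$ and $q$ are coprime, $dq$ divides $m$. So
$h>dq$ by Step~1, and therefore $h'>d(q-1)$. On the other hand
$h'\le(k+1)(q-1)$. Hence $k\ge d$ and $a\ge d+2$. Write
$$
  Q=\Z_{q_1}\oplus\dots\oplus\Z_{q_d}\oplus Q',\qquad
  h'':=h'-\sum_{i=1}^d(q_i-1),
$$
so that $u_{h''}(Q')=a-d$. The group $Q^*:=\Z_{dq}\oplus Q'$ is a quotient of
$\Gamma$, and $|Q^*|\le d\,|Q|/2^{d-1}$. Moreover,
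$$
  h''+dq-1\ge h-b-d(q-1)+dq-1=h+(d-1-b)\ge h .
$$
By Proposition~\ref{p:mono}\,(ii) and (iii), we have $u_h(Q^*)\ge a-d+1$.
Consequently
$$
  \frac{|D|}N>\frac{f_h(\Gamma)}N\ge\frac{u_h(Q^*)}{|Q^*|}
             \ge\frac{2^{d-1}(a-d+1)}{d\,|Q|},
$$
and comparison with \eqref{e:proj} gives
\begin{equation}\label{e:last}
  2^{d-1}(a-d+1)<da .
\end{equation}
As $a\ge d+2$, we have $(a-d+1)/a\ge3/(d+2)$. So \eqref{e:last} implies
$3\cdot2^{d-1}<d(d+2)$, which fails for $d\ge5$. Thus $d=3$, and then
\eqref{e:last} reads $a\le7$.

By \eqref{e:top}, the group $L$ now has exponent $2$. So $Q\cong\Z_2^r$ for some
$r>h'$, and $h\ge7$, and
$$
  7\ge a=h'+2^{r-h'+1}-2\ge h'+2=h-b+2\ge7 .
$$
Equality holds throughout. This means that $h=7$, $r=6$, and $b=2$, so that
$K\ne\{0\}$. Hence $\Z_6\oplus\Z_6$ is a quotient of $\Gamma$. Since
$u_7(\Z_6\oplus\Z_6)=4$, we obtain from \eqref{e:proj} that
$$
  \frac{|D|}N\le\frac7{64}<\frac4{36}\le\frac{f_h(\Gamma)}N .
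$$
This final contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:elem}]
By Theorem~\ref{t:main}, applied with $N=p^{k+j}$, we have to maximize
$$
  \varphi(j):=\big(k+\lceil(p^j-1)/\ell\rceil\big)\,p^{r-k-j}
$$
over $j\in[1,r-k]$, with $j=1$ excluded when $\ell=p-1$. If $\ell\nmid p-1$,
then $\lceil(p-1)/\ell\rceil\ge p/\ell$. Hence
$\lceil(p^j-1)/\ell\rceil\le p^{j-1}\lceil(p-1)/\ell\rceil$, and the maximum is
attained at $j=1$. If $\ell\mid p-1$, then
$$
  \varphi(j)=p^{r-k}\big(1/\ell+(k-1/\ell)\,p^{-j}\big).
$$
This is increasing in $j$ for $k=0$, and non-increasing for $k\ge1$. Taking the
largest, respectively the smallest, permitted value of $j$ gives the result.
\end{proof}


\end{document}
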